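\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Self-dual superalgebras without currents]{Central charges of
self-dual vertex operator superalgebras without currents}
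\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a self-dual vertex operator superalgebra $V$ with
$V_{1/2}=V_1=0$ for the central charge $c=51/2$ and for every
half-integer $c\ge 59/2$. The example with $c=59/2$ comes from the Leech
lattice and is not framed. We also show that for $26\le c\le 57/2$ such a
superalgebra contains no Ising vector, apart from two possible exceptional
types of shadow.
\end{abstract}
\maketitle

\section{Introduction}

The moonshine module $V^\natural$ \cite{flm} and H\"ohn's shorter
moonshine module \cite{h1} are self-dual vertex operator superalgebras
(VOSAs) of central charges $24$ and $47/2$. Both satisfy
$V_{1/2}=V_1=0$, and we express this by saying that they have
\emph{no currents}. Such superalgebras are the analogues of unimodular
lattices without vectors of norm $1$ or $2$, which exist precisely in the
ranks $23$, $24$ and $\ge 26$ \cite{bo,cs}. For which central charges do
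they exist?

H\"ohn \cite{h2} studied this question as part of the problem of finding
the largest minimal weight of a self-dual VOSA. For $0<c\le 24$, only the
two values above occur. Between $24$ and $47$, he gave examples for
$c=63/2$, $32$, $79/2$ and $40$, and all other values are undecided in
his Table~1. Further examples, such as one with $c=63/2$, were built from
binary codes by Kawabata and Yahagi \cite{ky}.

In this article, we shall answer the question for all but nine central
charges.

\begin{thm}\label{main}
If $c=51/2$, or if $c\in\frac12\Z$ and $c\ge 59/2$, then there is a
self-dual VOSA of central charge $c$ without currents.
\end{thm}

Together with the upper bounds of \cite{h2}, this shows that the largest
minimal weight is exactly $3/2$ for
$2c=51,59,60,61,62,65,66,67$.

The values $2c=49,50,52,53,\dots,58$ are not settled here. For six of
them, we shall prove that there is an obstruction.

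\begin{thm}\label{gap}
Let $V$ be a self-dual VOSA without currents and with $26\le c\le 57/2$.
If $c=55/2$ or $28$, assume that the shadow of $V$ has no non-zero vector
of weight $c/8-3$. Then $V$ contains no Ising vector.
\end{thm}

Both moonshine modules contain Ising vectors, and so does our example
for each $c\notin 8\Z$. An example in this range would therefore have to
be of a different nature.

The plan of the proof of Theorem \ref{main} is as follows. A projective
triply even code of length $2c$ gives framed self-dual VOSAs. The lengths
of these codes were determined by Honold, Kiermaier, Kurz and Wassermann
\cite{hkkw}. They are $15$, $16$, $30$--$32$, $45$--$51$ and all lengths
$\ge 60$. A code alone is not enough, since its words of weight $8$ and
$16$ can produce currents. We construct codes with no word of weight $8$
and few of weight $16$, and we remove the remaining currents by a twist of
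the kind known as discrete torsion \cite{va}. There is no code of length
$59$. In that case, we use instead an orbifold of
$V_\Lambda\otimes V_{E_8}$ by a dicyclic group of order $60$, where
$\Lambda$ is the Leech lattice.

For Theorem \ref{gap}, we split the characters of $V$ and of its shadow
according to an Ising vector. Modular invariance then expresses
$(2c-52)(2c-57)-4$ as a sum of two non-negative terms.

\section{Self-dual vertex operator superalgebras}

We begin with some known results. All VOSAs are graded by
$\frac12\Z_{\ge 0}$ with $V_0=\C\one$. The even part $V^\ev$ consists of
the integral weights, and the odd part $V^\od$ may be zero.

\begin{df}
A VOSA $V$ is \emph{self-dual} if $V^\ev$ is strongly rational, the
irreducible $V^\ev$-modules have non-negative weights, and $V$ is the only
irreducible $V$-module. An \emph{Ising vector} is a Virasoro vector
$e\in V_2$ which generates $L(\frac12,0)$.
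\end{df}

Let $V$ be self-dual. Then $n=2c$ is an integer. Suppose that
$16\nmid n$. Besides $V^\ev$ and $V^\od$, the algebra $V^\ev$ has one
irreducible module if $n$ is odd, and two if $n$ is even. Their sum $S$ is
the \emph{shadow} of $V$, and its weights lie in $n/16+\Z$. Let
$Z_M(u,\tau)$ be Zhu's trace function \cite{z}, and put
$Z_\pm=Z_{V^\ev}\pm Z_{V^\od}$. For $u\in V^\ev$ of weight $w$ in Zhu's
grading, we have
\begin{equation}\label{mod}
 Z_+(u,-1/\tau)=\tau^wZ_+(u,\tau),\qquad
 Z_-(u,-1/\tau)=\kappa\,\tau^wZ_S(u,\tau),
\end{equation}
where $\kappa=\sqrt2$ for odd $n$ and $\kappa=1$ for even $n$
(cf.\ \cite{dnr1,h1}).

Let $F^k$ be the VOSA of $k$ free fermions, so that
$(F^k)_1=\so(k)$. The irreducible $(F^k)^\ev$-modules which do not occur
in $F^k$ have lowest weight $k/16$. We call them \emph{spinor modules}.

\begin{thm}[cf.\ \cite{h1,hm}]\label{corr}
Let $1\le k\le 15$ and $n+k\in 16\Z$. For a self-dual VOSA $V$ of central
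charge $n/2$, there is a strongly rational holomorphic vertex operator
algebra (VOA)
\[
 U=\bigl(V^\ev\otimes(F^k)^\ev\bigr)\oplus
   \bigl(V^\od\otimes(F^k)^\od\bigr)\oplus U^{\mathrm{sp}}.
\]
Here $U^{\mathrm{sp}}$ is the sum of the irreducible summands of $S$, each
tensored with a spinor module. Conversely, a strongly rational holomorphic
VOA of central charge $(n+k)/2$ which contains $(F^k)^\ev$ with a strongly
rational commutant is of this form.
\end{thm}

\begin{rem}\label{cur}
The first two summands of $U$ have weight one space
$\so(k)\oplus V_1\oplus(V_{1/2}\otimes\C^k)$. Hence $V$ has no currents
if and only if this space is $\so(k)$.
\end{rem}

We shall also need the orbifold construction for a solvable group.

\begin{thm}[cf.\ \cite{cm,dnr2,ems,eg}]\label{orb}
Let $G$ be a finite solvable group of automorphisms of a strongly rational
holomorphic VOA $U$. Suppose that the irreducible $g$-twisted module $U(g)$
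has positive lowest weight for every $g\ne1$. Then $U^G$ is strongly
rational, and its modules form the twisted Drinfeld double of $G$ for a
class $\omega\in H^3(G,\C^\times)$. Moreover,\\
(1) $\omega$ vanishes on a cyclic subgroup $\la g\ra$ of order $m$ if and
only if the weights of $U(g)$ lie in $\frac1m\Z$;\\
(2) if $\omega=0$, there is a strongly rational holomorphic VOA
$U^G\oplus\bigoplus_g N_g$, where $g$ runs over the non-trivial conjugacy
classes and $N_g$ is a $U^G$-submodule of $U(g)$.
\end{thm}

\section{Framed vertex operator algebras}

A VOA is \emph{framed} if its conformal vector is a sum of $N$ mutually
orthogonal Ising vectors. It is then a sum of modules
$\bigotimes_{i=1}^NL(\frac12,h_i)$ with $h_i\in\{0,\frac12,\frac1{16}\}$.
The \emph{$\frac1{16}$-word} and the \emph{$\frac12$-word} of such a
module are the sets of $i$ with $h_i=\frac1{16}$ and $h_i=\frac12$,
respectively. We identify sets with binary words. A binary code is
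\emph{triply even} if its weights are divisible by $8$. It is
\emph{projective} if its dual has no word of weight $1$ or $2$.

\begin{thm}[\cite{dgh,ly,mi}]\label{fr}
Let $U=\bigoplus_{\al\in\tilde D}U^\al$ be the decomposition of a
holomorphic framed VOA by $\frac1{16}$-words. Then $\tilde D$ is a triply
even code containing $(1^N)$, and $U^0$ is the code VOA $M_C$ of
$C=\tilde D^\perp$. The irreducible $M_C$-modules are the simple currents
$M_{C+\xi}\boxtimes U^\al$, where $\xi\in\F_2^N/C$ and $\al\in\tilde D$.
Every triply even code of length $N\in16\Z$ containing $(1^N)$ arises in
this way.
\end{thm}

\begin{df}
For a word $\al$ of a code $D$, let $d(\al)$ be the dimension of
$D_\al=\{\be\in D\mid\al\cap\be=\emptyset\}$. We call $D$
\emph{admissible} if it is projective and triply even, has no word of
weight $8$, and satisfies
\[
 s(D)=\sum_{\al\in D,\ |\al|=16}2^{-d(\al)}<1 .
\]
\end{df}

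\begin{prop}\label{adm}
If there is an admissible code $D$ of length $n\notin16\Z$, then there is
a self-dual VOSA of central charge $n/2$ without currents.
\end{prop}

\begin{proof}
Choose $k$ as in Theorem \ref{corr} and put $N=n+k$. Extend the words of
$D$ by $k$ zeros, and let $\tilde D=D+\la(1^N)\ra$. Let $U$ be a
holomorphic framed VOA with this code. The code $C$ contains all even
words on the last $k$ coordinates. Thus $M_C$ contains $(F^k)^\ev$, and
the commutant is framed. The first two summands in Theorem \ref{corr} add
up to $\bigoplus_{\al\in D}U^\al$.

Since $D$ is projective, every word of weight $2$ in $C$ lies in the last
$k$ coordinates. Hence $(U^0)_1=\so(k)$. For $0\ne\al\in D$, the weights of
$U^\al$ are at least $|\al|/16\ge1$. The weight $1$ can occur only if
$|\al|=16$ and $0$ is a $\frac12$-word of $U^\al$. As $U^\al$ is
irreducible over $M_C$, any two of its $\frac12$-words differ by the
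restriction of a word of $C$ to the complement of $\al$. So they all
define the same linear form $\eta_\al$ on $D_\al$. By Remark \ref{cur}, it
suffices to arrange that $\eta_\al\ne0$ whenever $|\al|=16$.

Let $\eps$ be an alternating form on $D$, extended to $\tilde D$ so that
$(1^N)$ is in its radical. Choose a linear map $\phi:\tilde D\to\F_2^N$
with $\la\phi(\al),\be\ra=\eps(\al,\be)$. The simple currents
$M_{C+\phi(\al)}\boxtimes U^\al$ form a group of order $|\tilde D|$. Their
weights are congruent modulo $\Z$ to
\[
 \tfrac12|\phi(\al)|+\tfrac12\la\phi(\al),\al\ra .
\]
This is an integer, because $\eps(\al,(1^N))=\eps(\al,\al)=0$. Since $M_C$
has $|\tilde D|^2$ irreducible modules, the sum of these simple currents
is a holomorphic framed VOA $U_\eps$ with the same codes \cite{ems}. In
$U_\eps$, the form $\eta_\al$ is replaced by $\eta_\al+\eps(\al,\cdot)$.

For $\al\ne0$, we have $\al\notin D_\al$. Hence the linear map
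$\eps\mapsto\eps(\al,\cdot)|_{D_\al}$ is onto the dual of $D_\al$, and the
new form is zero for a proportion $2^{-d(\al)}$ of all $\eps$. Since
$s(D)<1$, some $\eps$ makes it non-zero for every $\al$ of weight $16$.
\end{proof}

\section{Existence of superalgebras without currents}

We first construct admissible codes. A spanning set $X$ of non-zero
vectors in $\F_2^m$ defines a projective code, whose words are the linear
forms $v$ restricted to $X$. We write $\wt_X(v)$ for the weight of this
word. Call $X$ \emph{heavy} if $\wt_X(v)$ is divisible by $8$ and at least
$24$ for all $v\ne0$. Heavy sets give admissible codes. For a subspace
$T$, put $T^\times=T\setminus\{0\}$.

\begin{lem}\label{plus}
An admissible code of length $n$ and dimension $m\ge5$ gives one of length
$n+16$ and dimension $m+1$.
\end{lem}

\begin{proof}
Let $X\subset\F_2^m$ define the code $D$. Take any $4$-dimensional
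subspace $T$, and let $D'$ be the code of
$(X\times\{0\})\cup(T\times\{1\})$. The form $(v,\lambda)$ has weight
$\wt_X(v)+8$ if $v|_T\ne0$, and $\wt_X(v)+16\lambda$ otherwise. So $D'$ is
triply even and has no word of weight $8$. Its words of weight $16$ are
$(0,1)$, for which $d=m-4$, and certain old words $(v,0)$ with $v|_T=0$,
for which $d$ has grown by one. Thus $s(D')\le s(D)/2+2^{4-m}<1$.
\end{proof}

The next lemma is the switching construction (cf.\ \cite{hkkw}), with
control of the minimum weight.

\begin{lem}\label{sw}
Let $X$ be heavy, and let $P_1,\dots,P_j$ be $3$-dimensional subspaces
such that the $P_i^\times$ are disjoint subsets of $X$. Let
$\ell_1,\dots,\ell_j$ be non-zero vectors of $\F_2^r$ such that every
non-zero linear form takes the value $1$ on $\ell_i$ for at least three
indices $i$. In $X\times\{0\}$, replace $P_i^\times\times\{0\}$ by
$(P_i+p_i)\times\{\ell_i\}$, where the vectors $p_i$ are such that these
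sets are disjoint. The result is a heavy set of size $|X|+j$.
\end{lem}

\begin{proof}
Consider a form $(v,\lambda)$. If $v|_{P_i}\ne0$, the old and the new
piece both contribute $4$ to its weight. Otherwise, the old piece
contributes $0$ and the new one $0$ or $8$. So the weight is divisible by
$8$ and is at least $\wt_X(v)$. For $v=0\ne\lambda$, it is at least $24$
by the assumption on the $\ell_i$.
\end{proof}

\begin{prop}\label{codes}
There is an admissible code of length $n$ for $n=51$, and for every
$n\ge60$ not divisible by $16$.
\end{prop}

\begin{proof}
By Lemma \ref{plus}, it is enough to treat $n=51$, $60\le n\le63$ and
$65\le n\le75$ by codes of dimension at least $5$.

\smallskip\noindent
\emph{Lengths $60$--$63$ and $75$.}
Let $T_1,\dots,T_5$ be pairwise complementary $4$-dimensional subspaces of
$\F_2^8$. A non-zero form vanishes on at most one of them. So the union of
four or five of the $T_i^\times$ is heavy, of size $60$ or $75$. For
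$1\le b\le3$, let $e_1,\dots,e_b$ be a basis of $\F_2^b$, and take
\[
 \bigcup_{i\le b}T_i\times\{e_i\}\ \cup
 \bigcup_{b<i\le4}T_i^\times\times\{0\}.
\]
This set has size $60+b$. All weights are divisible by $8$, and
$(v,\lambda)$ has weight at least $24$ if $v\ne0$. The only non-zero words
of smaller weight are the $b$ indicator functions of the sets
$T_i\times\{e_i\}$. They have weight $16$ and $d\ge4$, so $s\le3/16$.

\smallskip\noindent
\emph{Lengths $51$ and $66$--$68$.}
Let $Q$ be an elliptic quadratic form on $\F_4^4$, with polar form $B$.
For $b\ne0$, completing the square gives
\[
 \sum_{Q(x)=u}(-1)^{\Tr B(b,x)}
 =-4\sum_{a\in\F_4^\times}(-1)^{\Tr(au+Q(b)/a)}\in\{4,-12\}.
\]
Hence the $51$ non-zero vectors with $Q=0$ have weights $24$ and $32$, and
the $68$ vectors with $Q=1$ have weights $32$ and $40$. These are
classical two-weight codes (cf.\ \cite{ck}). Adding to the first set the
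$15$ non-zero vectors of an anisotropic $\F_4$-plane gives a heavy set of
size $66$. Length $67$ comes from length $51$ by Lemma \ref{plus}.

\smallskip\noindent
\emph{Lengths $69$--$72$.}
The heavy set $\F_2^6\setminus\{0\}$ is a disjoint union of nine sets
$P_i^\times$. Apply Lemma \ref{sw} with $p_i=0$ and distinct $\ell_i$. For
$j=6,7$, take the $\ell_i$ in $\F_2^3$. For $j=8,9$, take them in
$\F_2^4$, including all eight vectors with last coordinate $1$.

\smallskip\noindent
\emph{Lengths $73$ and $74$.}
A hyperoval in the projective plane over $\F_8$ gives ten
$3$-dimensional $\F_2$-subspaces $P_i$ of $\F_8^3$. A non-zero
$\F_2$-linear form vanishes on none or on two of them. So the $70$ vectors
in the $P_i^\times$ form a heavy set. Apply Lemma \ref{sw} with $j=3,4$
and $r=1$. The $p_i$ can be chosen one at a time, since a coset of $P_l$
meets only $8$ of the $64$ cosets of $P_i$ for $l\ne i$.

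\smallskip\noindent
\emph{Length $65$.}
We use a variant of doubling (cf.\ \cite{bm}). Fix
$\theta\in\F_8\setminus\F_2$, and put $P=\{(x,\theta x)\}\subset\F_8^2$.
Let $A_0$ consist of the $21$ vectors $(x,0)$, $(0,x)$, $(x,x)$ with
$x\ne0$. For $v\ne0$, the weight $\wt_{A_0}(v)$ is $8$ or $12$, and it is
$12$ if $v|_P=0$.

Partition $\F_8$ into four pairs $\{b_i,b_i+x_i\}$ with distinct $x_i$.
In binary coordinates, one may take $\{000,100\}$, $\{010,011\}$,
$\{101,111\}$ and $\{001,110\}$. Choose $a_i$ such that
$b_i+\theta a_i\notin\F_2x_i+\F_2\theta x_i$. The sets
\[
 M_i=\{a_i,a_i+x_i\}\times\{b_i,b_i+x_i\}
\]
are then disjoint from each other and from $P$. In $A_0\times\{0\}$,
replace the three vectors belonging to $x_i$ by $M_i\times\{1\}$, for
$i=1,\dots,4$. We obtain a set $A$ of size $25$ which is disjoint from
$T=P\times\F_2$. As in Lemma \ref{sw}, the weight $\wt_A(v,\lambda)$ is
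divisible by $4$ and is at least $\wt_{A_0}(v)$. Also, $\wt_A(0,1)=16$.

Now let $X=(A\times\F_2)\cup(T^\times\times\{1\})$, a set of size $65$.
For a form $w$ on $\F_8^2\times\F_2$, we have
\[
 \wt_X(w,0)=2\wt_A(w)+\wt_{T^\times}(w),\qquad
 \wt_X(w,1)=40-\wt_{T^\times}(w).
\]
Here $\wt_{T^\times}(w)$ is $0$ or $8$. If $w\ne0$, then $\wt_A(w)\ge8$,
and $\wt_A(w)\ge12$ when $w|_T=0$. Thus $X$ is heavy.
\end{proof}

Next we treat the case which has no code.

\begin{prop}\label{59}
There is a self-dual VOSA of central charge $59/2$ without currents.
\end{prop}

\begin{proof}
In its icosian description \cite[Chapter 8]{cs}, the Leech lattice
$\Lambda$ is invariant under a group $2.A_5\times S_3$ acting on
$\R^8\otimes\R^3$. The non-identity elements of $2.A_5$ fix no non-zero
vector of $\R^8$, and $S_3$ permutes the coordinates of $\R^3$. Take
$\zeta,j\in2.A_5$ of orders $5$ and $4$ with $j\zeta j^{-1}=\zeta^{-1}$.
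Let $\pi\in S_3$ be a $3$-cycle and $\sigma\in S_3$ a transposition. Then
$u=\zeta\pi$ and $y=j\sigma$ satisfy $y^2=-1$ and $yuy^{-1}=u^{-1}$. They
generate a dicyclic group $G$ of order $60$.

The standard lifts of isometries to $V_\Lambda$ generate an extension of
$O(\Lambda)$ by $\mathrm{Hom}(\Lambda,\pm1)$ \cite{flm}. The normal
subgroup $\la\zeta\ra$ of $G$ has odd order and has no non-zero fixed
point on this kernel. So the cohomology of $G$ with these coefficients
vanishes, and $G$ lifts to a group of automorphisms of $V_\Lambda$.

Let $g\in G$ have eigenvalues $e^{2\pi i\theta_a}$ with
$0\le\theta_a<1$. The lowest weight of $V_\Lambda(g)$ is at least
$\rho(g)=\frac14\sum_a\theta_a(1-\theta_a)$ (cf.\ \cite{dl,ems}). Equality
holds if $g$ has no non-zero fixed vector. It also holds if $g$ has odd
order, because the lift is then standard. The value of $\rho(g)$ depends
only on the order of $g$:
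\[
\begin{array}{c|cccccccc}
 \text{order}&2&4&3&6&5&10&15&30\\ \hline
 \rho(g)&3/2&9/8&8/9&19/18&6/5&9/10&46/45&89/90
\end{array}
\]

Now let the dihedral group $G/\{\pm1\}$ act on the sum $\R^{11}$ of five
planes and a line. The element $u$ rotates the planes through the angles
$2\pi x/15$ for $x=1,2,4,5,7$, and it fixes the line. The element $y$
reflects each plane and negates the line. The six summands are
non-trivial, absolutely irreducible and pairwise non-isomorphic. Since $y$
has the eigenvalue $-1$ six times, it lifts to an element of order $4$ in
$\Spin(11)$. Hence the preimage of the dihedral group in $\Spin(11)$ can
be identified with $G$.

Through $\Spin(11)\subset\Spin(16)$, the group $G$ acts on
$V_{E_8}\supset(F^{16})^\ev$ and fixes $(F^5)^\ev$. Each $g\in G$ is
conjugate in $\Spin(16)$ to $\exp(2\pi i\mu)$ for some
$\mu=(\mu_1,\dots,\mu_5,0,0,0)$. The lowest weight of $V_{E_8}(g)$ is the
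minimum of $|\lambda+\mu|^2/2$ over $\lambda\in E_8$.

We apply Theorem \ref{orb} to the diagonal action on
$W=V_\Lambda\otimes V_{E_8}$. The Sylow subgroups of $G$ are cyclic, of
orders $4$, $3$ and $5$. For suitable generators, we may take
\[
 \mu=\tfrac12(1,1,1,0^5),\qquad
 \tfrac13(1,1,1,1,-2,0^3),\qquad
 \tfrac15(1,2,-1,0,2,0^3).
\]
The weights of the corresponding twisted $W$-modules lie in
\[
 \tfrac98+\tfrac38+\tfrac14\Z=\tfrac14\Z,\qquad
 \tfrac89+\tfrac49+\tfrac13\Z=\tfrac13\Z,\qquad
 \tfrac65+\tfrac15+\tfrac15\Z=\tfrac15\Z .
\]
So $\omega$ vanishes on every Sylow subgroup, and hence $\omega=0$. Let
$U$ be the resulting holomorphic VOA of central charge $32$.

We claim that $W(g)$ has lowest weight greater than $1$ for $g\ne1$. If
$g$ has order $2$ or $4$, this follows from the table. Otherwise, $g$ acts
on $\R^{11}$ as a rotation of order $3$, $5$ or $15$. For
$\lambda\in\Z^8$, the number $|\lambda+\mu|^2/2$ is then at least $5/18$,
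$1/5$ or $19/90$, respectively. For $\lambda\in(\Z+\frac12)^8$, it is at
least $3/8$. The claim follows, since $8/9+1/5>1$.

Therefore, $U_1=(W_1)^G$. The element $-1\in G$ acts as $-1$ on
$(V_\Lambda)_1$ and on the half-spin summand of $(V_{E_8})_1$. What remains
is
\[
 \so(16)=\textstyle\bigwedge^2\C^{11}\oplus(\C^{11}\otimes\C^5)\oplus\so(5),
\]
and $G$ has no invariants in the first two summands. Thus $U_1=\so(5)$.

The commutant of $(F^5)^\ev$ in $U$ is a simple conformal extension of
$(V_\Lambda\otimes(F^{11})^\ev)^G$. So it is strongly rational by
\cite{cm,hkl}. Theorem \ref{corr} with $k=5$ and Remark \ref{cur} give the
required VOSA.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c\notin8\Z$, use Propositions \ref{adm}, \ref{codes} and \ref{59}. If
$c\in8\Z$, there is an even unimodular lattice of rank $c$ without roots.
Its $\Z_2$-orbifold \cite{dgm,flm} is a holomorphic VOA with zero weight
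one space.
\end{proof}

\begin{rem}
The VOSA of Proposition \ref{59} contains the Ising vector of the fermion
on the line in $\R^{11}$, but it is not framed. Indeed, suppose that it
were. Then $U$ would be framed, and the words of its code $\tilde D$ would
be constant on the last five coordinates. The words vanishing there would
form a triply even code of length $59$. This code would be projective,
because $U_1=\so(5)$, in contradiction to \cite{hkkw}.
\end{rem}

\begin{rem}
Our examples are also unitary, as is assumed in \cite{h2}. Each is a simple
conformal extension of a unitary strongly rational VOA. The latter is
completely unitary by \cite{oai}, so the extension is unitary by
\cite{cggh}.
\end{rem}

\section{Ising vectors in central charges between $26$ and $57/2$}

Let $V$ be a self-dual VOSA without currents, with $52\le n=2c\le57$. The
weights of its shadow $S$ are non-negative and lie in $n/16+\Z$. So they
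are at least $n/16-3$.

\begin{lem}\label{sh}
If $S$ has a non-zero vector of weight $n/16-3$, then $n=55$ or $56$.
\end{lem}

\begin{proof}
Take $k=64-n$ in Theorem \ref{corr}, and put $l=\lfloor k/2\rfloor$, so
that $3\le l\le6$. Then $U_1$ is the sum of $\so(k)$ and a non-zero sum of
spin representations. This Lie algebra is reductive \cite{dm}. A Cartan
subalgebra of $\so(k)$ is its own centralizer in $U_1$, so it is a Cartan
subalgebra of $U_1$. Hence some spin weight $\lambda$ is a root. We have
$(\lambda,\lambda)=l/4$, and $(\lambda,\be)=1$ for some root $\be$ of
$\so(k)$. The Cartan number $2(\lambda,\be)/(\lambda,\lambda)=8/l$ is an
integer, so $l=4$.
\end{proof}

Under the hypotheses of Theorem \ref{gap}, the weights of $S$ are therefore
at least $n/16-2$. Suppose that $e\in V$ is an Ising vector, and write
\[
 V=\bigoplus_hL(\tfrac12,h)\otimes A_h,\qquad
 S=\bigoplus_hL(\tfrac12,h)\otimes B_h,\qquad h=0,\tfrac12,\tfrac1{16}.
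\]
The multiplicity spaces are graded by the commutant of $e$, which has
central charge $m/2$ with $m=n-1$. Let $a=(a_h)$ and $b=(b_h)$ be the
vectors of their characters. Let $a^-$ be defined like $a$, but with the
parity of $V$ inserted in the trace. The $S$-matrix of $L(\frac12,0)$ is
\[
 \Sigma=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\
 \sqrt2&-\sqrt2&0\end{pmatrix},\qquad \Sigma^2=1 .
\]

\begin{lem}[cf.\ \cite{km}]\label{tr}
We have $a(-1/\tau)=\Sigma a(\tau)$ and
$a^-(-1/\tau)=\kappa\Sigma b(\tau)$.
\end{lem}

\begin{proof}
Let $u$ lie in the subalgebra generated by $e$, and write $Z_h$ for the
trace function of $L(\frac12,h)$. Then
$Z_+(u,\tau)=\sum_hZ_h(u,\tau)a_h(\tau)$, and similarly for $Z_-$ and
$Z_S$. By \eqref{mod} and Zhu's theorem for $L(\frac12,0)$, the vectors
\[
 \Sigma a(-1/\tau)-a(\tau)\quad\text{and}\quad
 \Sigma a^-(-1/\tau)-\kappa b(\tau)
\]
are orthogonal to $(Z_h(u,\tau))_h$ for all $u$. By Zhu's recursion, the
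span of the latter vectors contains the vector of the three characters and
its first two derivatives. The Wronskian of the characters is not
identically zero, so the span is $\C^3$ for a dense set of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $T=a_0-a_{1/2}$ and $q=e^{2\pi i\tau}$. Let $r$ be the dimension of
the weight one space of $A_{1/2}$. Since $V$ has no currents,
\begin{equation}\label{T}
 T=q^{-m/48}\bigl(1-rq+O(q^{3/2})\bigr),
\end{equation}
and the weights of $A_{1/16}$ lie in $\frac{23}{16}+\frac12\Z_{\ge0}$. We
also have $T(\tau+1)=e^{-2\pi im/48}(a_0^-+a_{1/2}^-)(\tau)$. So Lemma
\ref{tr} gives
\begin{equation}\label{cusps}
\begin{aligned}
 T(-1/\tau)&=\sqrt2\,a_{1/16}(\tau),\\
 T(1-1/\tau)&=e^{-2\pi im/48}\kappa\,(b_0+b_{1/2})(\tau).
\end{aligned}
\end{equation}

We use Weber's functions
\begin{gather*}
 f=q^{-1/48}\prod_{i\ge1}(1+q^{i-1/2}),\qquad
 f_1=q^{-1/48}\prod_{i\ge1}(1-q^{i-1/2}),\\
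 f_2=\sqrt2\,q^{1/24}\prod_{i\ge1}(1+q^i).
\end{gather*}
The map $\tau\mapsto-1/\tau$ fixes $f$ and exchanges $f_1$ and $f_2$. The
map $\tau\mapsto\tau+1$ exchanges $f$ and $f_1$ up to the factor
$e^{-2\pi i/48}$. The function $(f_1/f)^8$ is a Hauptmodul for
$\Gamma(2)$, with values $1$, $0$ and $\infty$ at the cusps $\infty$, $0$
and $1$.

Let $R=T/(f^{m-23}f_1^{23})$. By \eqref{T} and \eqref{cusps}, both
$R(\tau)$ and $R(-1/\tau)$ are power series in $q^{1/2}$. Hence $R$ is
invariant under $\Gamma(2)$ and is holomorphic except at the cusp $1$,
where it has at most a pole. So it is a polynomial in $(f_1/f)^8$. With
$w_j=23+8j$, we obtain
\[
 T=\sum_{j\ge0}t_jf^{m-w_j}f_1^{w_j},\qquad
 \kappa\,(b_0+b_{1/2})=\sum_{j\ge0}t_jf^{w_j}f_2^{m-w_j},
\]
where the sums are finite.

The function $f^{w_j}f_2^{m-w_j}$ begins with a positive multiple of
$q^{-m/48+(n-24-8j)/16}$. On the other hand, the weights of
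$B_0\oplus B_{1/2}$ are at least $n/16-2-1/2=(n-40)/16$. It follows that
$t_j=0$ for $j\ge3$ and that $t_2\ge0$.

Now put $p=q^{1/2}$. Then
\[
 (f_1/f)^w=1-2wp+2w^2p^2+\cdots,\qquad
 \frac{T}{f^m}=1-mp+\Bigl(\frac{m(m+1)}2-r\Bigr)p^2+\cdots .
\]
Comparing coefficients, we find
\[
 \sum_jt_j=1,\qquad \sum_jt_jw_j=\frac m2,\qquad
 \sum_jt_jw_j^2=\frac{m(m+1)}4-\frac r2 .
\]
Since $\sum_jt_j(w_j-23)(w_j-31)=128t_2$, these relations give
\[
 2r+512\,t_2=m^2-107m+2852=(n-52)(n-57)-4 .
\]
The left side is non-negative, while the right side is negative for
$52\le n\le57$. Thus $V$ contains no Ising vector.
\end{proof}

\end{document}
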